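\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\w}{\omega}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Good complexifications without nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro asked whether a closed manifold has a good complexification if and only if it has a metric of nonnegative sectional curvature. We show that the answer is negative. In every dimension at least five we construct infinitely many closed manifolds which have a good complexification and are not homotopy equivalent to any closed manifold of nonnegative Ricci curvature. In every dimension at least ten there is an example with torsion-free fundamental group. The complexifications are explicit, and a K\"ahler potential identifies each of them symplectically with the cotangent bundle of its real locus.
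\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold. A \emph{good complexification} of $M$ is a smooth affine variety $U$ over $\R$ such that $U(\R)$ is diffeomorphic to $M$ and the inclusion $U(\R)\subset U(\C)$ is a homotopy equivalence. The basic examples are the sphere inside the affine quadric and a compact Lie group inside its complexification.

Totaro \cite{To} asked whether $M$ has a good complexification if and only if it has a Riemannian metric of nonnegative sectional curvature. The question is suggested by the work of Lempert and Sz\H{o}ke \cite{LS}, who proved that a metric whose adapted complex structure is defined on the whole tangent bundle has nonnegative curvature. It appears as the Good Complexification Conjecture in the recent paper \cite{So}.

There is a fair amount of evidence for a positive answer. Kulkarni \cite{Ku} proved that a manifold with a good complexification has nonnegative Euler characteristic. Totaro proved that its odd Betti numbers vanish if the Euler characteristic is positive, and he constructed good complexifications for the nonnegatively curved manifolds known at the time. Biswas and Mj \cite{BM} answered the question affirmatively in dimension three. Biswas, Mj and Parameswaran \cite{BMP} proved an analog of the Cheeger--Gromoll splitting theorem for good complexifications.

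Our first result answers the question in the negative.

\begin{theorem}\label{thm:five}
For every $n\geq 5$ there are infinitely many homotopy types of closed orientable $n$-manifolds $M$ such that
\begin{itemize}
\item $M$ has a good complexification;
\item no closed manifold homotopy equivalent to $M$ has a metric of nonnegative Ricci curvature.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:five} uses elements of order three in the fundamental group. Our second result shows that excluding torsion does not change the answer.

\begin{theorem}\label{thm:torsion-free}
For every $n\geq 10$ there is a closed $n$-manifold with the two properties in Theorem \ref{thm:five} which is an $S^2$-bundle over a flat manifold. In particular, its fundamental group is torsion-free.
\end{theorem}

By \cite{LS}, none of these manifolds has a metric whose adapted complex structure is defined on the whole tangent bundle. From the symplectic point of view, however, their complexifications are cotangent bundles. All the examples are quotients of sphere bundles over tori which are defined by trigonometric polynomials; the precise definitions are in Section \ref{sec:potentials}.

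\begin{theorem}\label{thm:canonical}
Let $M$ be the quotient of the unit sphere bundle of a polynomial vector bundle over a torus by a finite group of polynomial symmetries which acts freely on it. Then $M$ has a good complexification $U$, and there is a diffeomorphism
\begin{equation}\label{eq:canonical}
\psi:(U(\C),\w,Y,\sigma)\to (T^*M,d\lambda,\cE,\iota),
\end{equation}
where
\begin{itemize}
\item $\w=i\partial\bar\partial f$ is a K\"ahler form with a proper positive potential $f$;
\item $Y$ is one half of the gradient of $f$;
\item $\sigma$ is complex conjugation;
\item $\lambda$, $\cE$ and $\iota$ are the Liouville form, the Euler vector field and fiberwise multiplication by $-1$.
\end{itemize}
\end{theorem}

The idea behind Theorem \ref{thm:canonical} is taken from the construction of canonical domains for coadjoint orbits by Mart\'inez Torres \cite{MT}. One looks for an invariant proper K\"ahler potential whose only critical points form a Morse--Bott minimum along the real locus. Nagano's theorem \cite{Na} then turns its Liouville vector field into an Euler vector field, and the resulting map respects every symmetry of the potential. In \cite{MT} this is done on the open orbit of a complexified compact group in a flag manifold. We use one of these potentials, the one on the complement of a quadric in projective space, on each fiber of a bundle over an algebraic torus. That such a bundle of quadrics has the homotopy type of its real locus is elementary, and is in the spirit of the constructions in \cite{Ku,To}. The potential gives the symplectic refinement, and its invariance controls the singularities and the real points of the quotient.

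The main point is the choice of the bundle. By the Cheeger--Gromoll theorem \cite{CG}, nonnegative Ricci curvature forces a bundle over a flat base to be flat, in a suitable sense. This is a classical source of obstructions; see \cite{OW,BK} for vector bundles, and \cite{Hi} for the related problem of geometrizing $S^2$-bundles over $2$-orbifolds. The usual obstructions are rational characteristic classes, and these vanish for polynomial bundles over tori. We construct a polynomial bundle over the $2$-torus, with a symmetry of order three, whose failure to be equivariantly flat is detected modulo $3$. It is the orthogonal complement of a flat subbundle of a flat bundle. Differences of this kind are known in band theory under the name of fragile topology \cite{PWV}. The obstructions are derived from Borel's fixed point formula \cite{Bo} and from Wu's theorem on Pontryagin classes modulo $3$ \cite{MS}.

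Parts of Totaro's question are not settled here. We do not address whether nonnegative curvature implies the existence of a good complexification, nor the case of dimension four. Each of our examples is finitely covered by the product of a torus and a sphere. Thus the question remains open for simply connected manifolds, and also if one allows passing to a finite cover.

In Section \ref{sec:potentials} we construct the K\"ahler potential and prove Theorem \ref{thm:canonical}. Section \ref{sec:bundle} introduces the bundle from which all the examples are built. Theorems \ref{thm:five} and \ref{thm:torsion-free} are proved in Sections \ref{sec:rotations} and \ref{sec:flat}, respectively.

\section{Polynomial bundles, K\"ahler potentials, and Liouville vector fields}\label{sec:potentials}

Let $T$ be a compact torus with Lie algebra $\ft$. The real trigonometric polynomials on $T$ form the coordinate ring of a smooth affine variety over $\R$. Its real points are $T$, its complex points are $T^\C=T\exp(i\ft)$, and conjugation is given by $\sigma(z\exp(i\xi))=z\exp(-i\xi)$. Every polynomial identity on $T$ remains valid on $T^\C$.

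A \emph{polynomial vector bundle} over $T$ is a subbundle $E\subset T\times\R^m$ of rank $r\geq 2$ such that the entries of the orthogonal projection $\Pi(z)$ onto $E_z$ are trigonometric polynomials. A \emph{polynomial symmetry} of $E$ is a transformation which preserves $E$ and has the form
\[(z,v)\mapsto (g(z),R(z)v),\]
where $g$ is an affine automorphism of $T$ and the entries of $R:T\to\mathrm{O}(m)$ are trigonometric polynomials.

In this section we fix such a bundle and a finite group $\Gamma$ of polynomial symmetries which acts freely on the unit sphere bundle $\widehat M\subset E$. We write $v\cdot w$ for the standard complex bilinear form on $\C^m$ and define
\[E^\C=\{(z,v)\in T^\C\times\C^m\,|\,\Pi(z)v=v\},\qquad \widehat U=\{(z,v)\in E^\C\,|\,v\cdot v=1\}.\]

\begin{lemma}\label{lem:variety}
The set $\widehat U$ is the set of complex points of a smooth affine variety over $\R$ with real locus $\widehat M$. The action of $\Gamma$ extends to an algebraic action on $E^\C$ and on $\widehat U$ which commutes with the conjugation $\sigma$.
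\end{lemma}
\begin{proof}
The identities $\Pi^2=\Pi=\Pi^t$ and $\operatorname{tr}\Pi=r$ hold on $T^\C$. Hence $E^\C$ is an algebraic vector bundle of rank $r$, and $\C^m$ is the orthogonal direct sum of $E^\C_z$ and $\ker\Pi(z)$. The bilinear form is therefore nondegenerate on $E_z^\C$, and $\widehat U\to T^\C$ is a bundle of smooth affine quadrics. The defining equations are real, and their real solutions are the points of $\widehat M$. Finally, the identities $R^tR=I$ and $\Pi(g(z))R(z)=R(z)\Pi(z)$, as well as the relations of $\Gamma$, extend to $T^\C$.
\end{proof}

To place the same potential on every fiber we need a Hermitian metric adapted to the bilinear form.

\begin{lemma}\label{lem:metric}
There is a smooth Hermitian metric $H$ on $E^\C$ with the following properties:
\begin{enumerate}[(i)]
\item Its norm is invariant under $\Gamma$ and $\sigma$.
\item Each fiber has a basis which is orthonormal both for $H$ and for the bilinear form. Over a point of $T$ this basis can be chosen real.
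\end{enumerate}
\end{lemma}
\begin{proof}
By averaging we obtain a Hermitian metric $H_0$, linear in the first variable, which satisfies (i). Define an antilinear bundle map $C$ by $v\cdot w=H_0(v,Cw)$. It commutes with $\Gamma$ and $\sigma$. By the Takagi factorization of complex symmetric matrices, each fiber has an $H_0$-orthonormal basis $e_1,\dots,e_r$ such that
\[e_j\cdot e_k=d_j\delta_{jk},\qquad d_j>0.\]
Thus $Ce_j=d_je_j$, and $C^2$ is a positive Hermitian operator. Its positive square root depends smoothly on the base point. The metric
\[H(v,w)=H_0\big((C^2)^{1/2}v,w\big)\]
satisfies (i), and the vectors $e_j/\sqrt{d_j}$ form a basis as in (ii). If $z\in T$, then $H_0$ is the Hermitian extension of a real inner product on $E_z$. In that case the spectral theorem provides real vectors $e_j$.
\end{proof}

\begin{proposition}\label{pro:potential}
There is a smooth function $h:\widehat U\to[0,\infty)$ with the following properties:
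\begin{enumerate}[(i)]
\item It is invariant under $\Gamma$ and $\sigma$.
\item It is proper and strictly plurisubharmonic.
\item Its critical set and its zero set are both equal to $\widehat M$, and it is Morse--Bott.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $h_1(z,v)=\log H(v,v)$. In a basis as in Lemma \ref{lem:metric} we write $v=x+iy$, with $x,y\in\R^r$. On the fiber of $\widehat U$ we have
\[|x|^2-|y|^2=1,\qquad x\cdot y=0,\qquad h_1=\log(1+2|y|^2).\]
The map $v\mapsto(x/|x|,y)$ identifies the fiber with $TS^{r-1}$. Hence $h_1\geq0$, and its restriction to a fiber is a proper Morse--Bott function whose critical set is its zero set. Over $z\in T$ this set is the unit sphere of $E_z$.

Choose an inner product on $\ft$ which is invariant under the linear parts of the elements of $\Gamma$. The function $b(z\exp(i\xi))=|\xi|^2$ on $T^\C$ is invariant under $\Gamma$ and $\sigma$. It is proper, strictly plurisubharmonic, and Morse--Bott with critical set $T$. We use the same letter for its pullbacks.

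The projection from $\widehat U$ to the bundle of lines $\mathbb{P}(E^\C)$ is a local biholomorphism. The form $i\partial\bar\partial h_1$ is the pullback of a smooth $(1,1)$-form $\Theta$ defined on all of $\mathbb{P}(E^\C)$, which restricts to a Fubini--Study form on each fiber. The subsets $\{b\leq s\}$ of $\mathbb{P}(E^\C)$ are compact. Therefore, there is a nondecreasing function $c(s)\geq1$ such that
\[\Theta+c(s)\,i\partial\bar\partial b>0\qquad\text{on }\{b\leq s\}.\]
We choose a smooth convex function $\kappa$ with $\kappa(0)=0$ and $\kappa'(s)\geq c(s)$ for $s\geq 0$, and we set
\[h=h_1+\kappa(b).\]
This function is invariant and proper. It is strictly plurisubharmonic because $i\partial\bar\partial\kappa(b)\geq\kappa'(b)\,i\partial\bar\partial b$. Its zero set is $\widehat M$.

At a critical point of $h$ the derivative of $h_1$ along the fiber vanishes, so $h_1=0$ there. This is the global minimum of $h_1$, and thus the full differential $dh_1$ vanishes. It follows that $db=0$, so the point belongs to $\widehat M$.

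At a point of $\widehat M$ the Hessian of $h$ is the sum of the nonnegative Hessians of $h_1$ and $\kappa(b)$. A vector in its kernel is in the kernel of both. In particular it projects to a vector tangent to $T$. After subtracting a vector tangent to $\widehat M$ we may assume that it is tangent to the fiber, and then it is tangent to the real sphere. Hence the kernel is the tangent space of $\widehat M$.
\end{proof}

We shall use Nagano's theorem in the following form; see \cite[Theorem 4.1]{Na} and the proof of \cite[Theorem 1.1]{MT}.

\begin{theorem}[Nagano]\label{thm:nagano}
Let $\beta$ be a $1$-form on a $2n$-manifold $V$ such that $d\beta$ is symplectic, and define $Y$ by $d\beta(Y,\cdot)=\beta$. Assume that
\begin{itemize}
\item $Y$ is complete;
\item its zero set is a closed connected $n$-manifold $L$, at each point of which the linearization of $Y$ is a projection of rank $n$;
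\item every trajectory converges to a point of $L$ as time goes to $-\infty$.
\end{itemize}
Then there is a diffeomorphism $\psi:V\to T^*L$ which is the identity on $L$ and satisfies $\psi^*\lambda=\beta$.
\end{theorem}

The map $\psi$ is unique, because a diffeomorphism of $T^*L$ which preserves $\lambda$ is the cotangent lift of its restriction to the zero section.

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
On $\widehat U$ we set
\[f=e^h,\qquad \beta=\Im\,\partial f,\qquad \w=d\beta=i\partial\bar\partial f.\]
Let $J$ be the complex structure and let $Y$ be the Liouville vector field of $\beta$. We have $\w(Y,Jv)=\beta(Jv)=\frac12df(v)$, so $Y$ is one half of the gradient of $f$. Since $h$ is plurisubharmonic, $\w\geq f^{-1}\,i\partial f\wedge\bar\partial f$. Evaluating on $(Y,JY)$ we obtain
\[\tfrac12\,df(Y)\geq \frac{df(Y)^2}{2f},\qquad\text{and hence}\qquad 0\leq df(Y)\leq f.\]
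As $f$ is proper, $Y$ is complete. By Proposition \ref{pro:potential} the function $f$ is Morse--Bott with critical set $\widehat M$. Thus $\widehat M$ is the zero set of $Y$, and every backward trajectory converges to one of its points.

The form $\beta$ vanishes at the points of $\widehat M$, which is therefore Lagrangian. Let $P$ be the linearization of $Y$ at one of them. It vanishes on $T\widehat M$, and the Liouville condition reads
\[\w(Pv,w)+\w(v,Pw)=\w(v,w).\]
Taking $w\in T\widehat M$ we see that $Pv-v\in T\widehat M$ for all $v$. Hence $P^2=P$ and $\ker P=T\widehat M$.

Theorem \ref{thm:nagano} provides a diffeomorphism $\widehat\psi:\widehat U\to T^*\widehat M$ with $\widehat\psi^*\lambda=\beta$. The form $\beta$ is $\Gamma$-invariant and $\sigma^*\beta=-\beta$. By uniqueness, $\widehat\psi$ takes the action of $\Gamma$ to the cotangent lift of its action on $\widehat M$, and it takes $\sigma$ to $\iota$.

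In particular $\Gamma$ acts freely on $\widehat U$. The ring of real $\Gamma$-invariant regular functions therefore defines a smooth affine variety $U$ over $\R$ with $U(\C)=\widehat U/\Gamma$. The map $\widehat\psi$ descends to the diffeomorphism (\ref{eq:canonical}), where $M=\widehat M/\Gamma$. The real locus $U(\R)$ is the fixed point set of $\sigma$ on $U(\C)$, so $\psi$ takes it to the fixed point set of $\iota$. This is the zero section, which is a deformation retract of $T^*M$.
\end{proof}

\section{A bundle over the Clifford torus}\label{sec:bundle}

From now on $\zeta=e^{2\pi i/3}$, and $T$ is the Clifford torus
\[T=\{[z_0:z_1:z_2]\in\mathbb{CP}^2\,|\,|z_0|=|z_1|=|z_2|=1\}.\]
We write $T=\ft/\Lambda$. The automorphism $\gamma[z_0:z_1:z_2]=[z_1:z_2:z_0]$ has order three, and on $\ft$ it satisfies
\begin{equation}\label{eq:order-three}
1+\gamma+\gamma^2=0.
\end{equation}
Its fixed points are $p_j=[1:\zeta^j:\zeta^{2j}]$, $j=0,1,2$. We choose a lift $x_1\in\ft$ of $p_1$. Then $x_j=jx_1$ is a lift of $p_j$.

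Consider the linear forms
\[s_j=\tfrac13\big(z_0+\zeta^{-j}z_1+\zeta^{-2j}z_2\big),\qquad j=0,1,2.\]
They satisfy $|s_0|^2+|s_1|^2+|s_2|^2=1$ and $s_j\circ\gamma=\zeta^js_j$, and $s_k$ vanishes at $p_j$ for $k\neq j$. The vectors
\[a=(s_0,\,0,\,s_1,\,s_2),\qquad a'=(0,\,\bar s_0,\,-\bar s_2,\,\bar s_1)\]
are orthonormal for the standard Hermitian product of $\C^4$. The lines which they span depend only on the point of $T$. We define
\begin{equation}\label{eq:bundle}
E=\{(z,v)\in T\times\C^4\,|\,v\perp a(z),\ v\perp a'(z)\},
\end{equation}
and we lift $\gamma$ to $T\times\C^4$ by the formula
\begin{equation}\label{eq:lift}
\gamma(z,v)=\Big(\gamma z,\ \frac{z_1}{z_0}\,Dv\Big),\qquad D=\operatorname{diag}(1,1,\zeta,\zeta^2).
\end{equation}
When we apply Section \ref{sec:potentials} we regard $\C^4$ as $\R^8$, so that $E$ has real rank four.

\begin{lemma}\label{lem:weights}
The bundle $E$ is polynomial, and (\ref{eq:lift}) is a polynomial symmetry of order three. Its eigenvalues on the fibers over $p_0$, $p_1$ and $p_2$ are, respectively,
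\begin{equation}\label{eq:weights}
(\zeta,\zeta^2),\qquad(\zeta,\zeta),\qquad(\zeta^2,\zeta^2).
\end{equation}
\end{lemma}
\begin{proof}
The orthogonal projection onto $E$ is $\Pi=I-aa^*-a'a'^*$. Its entries are linear combinations of the characters $z_j/z_k$ of $T$. We have $a\circ\gamma=Da$ and $a'\circ\gamma=Da'$, so (\ref{eq:lift}) preserves $E$. Its cube is the identity because $D^3=I$ and $\frac{z_1}{z_0}\frac{z_2}{z_1}\frac{z_0}{z_2}=1$.

At $p_0$ the fiber is $0\oplus\C^2$ and $z_1/z_0=1$. At $p_1$ and $p_2$ the fiber is $\C^2\oplus0$, on which $D$ is the identity, and $z_1/z_0$ equals $\zeta$ and $\zeta^2$, respectively.
\end{proof}

Let $q$ be a positive integer prime to $3$. The group $\mu_q$ of $q$th roots of unity acts on $E$ by scalar multiplication and commutes with $\gamma$. It acts freely on the unit sphere bundle $S(E)$, and by (\ref{eq:weights}) so does $\langle\gamma\rangle$. Every subgroup of prime order of $\langle\gamma\rangle\times\mu_q$ lies in one of the two factors. Hence the product acts freely, and
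\[M_q=S(E)/(\langle\gamma\rangle\times\mu_q)\]
is a closed $5$-manifold. It is orientable, since the group preserves the orientations of the base and of the fibers.

The universal cover of $M_q$ is the pullback of $S(E)$ to $\ft$:
\[\widetilde M=\{(x,v)\in\ft\times\C^4\,|\,v\in E_{\exp x},\ |v|=1\}.\]
It is homotopy equivalent to $S^3$. The lattice $\Lambda$ acts by translations of $x$, and the group of deck transformations is
\begin{equation}\label{eq:fundamental-group}
\pi_1(M_q)=\Delta\times\mu_q,\qquad\Delta=\Lambda\rtimes\langle\gamma\rangle.
\end{equation}
By (\ref{eq:order-three}) every element of the coset $\Lambda\gamma$ has order three. We denote by $\gamma_j\in\Lambda\gamma$ the element which fixes $x_j$. It acts on the fiber over $x_j$ as $\gamma$ acts on the fiber over $p_j$.

\begin{remark}
The lines spanned by $a$ and $a'$ have the global sections $a/z_0$ and $z_0a'$. Hence $c_1(E)=0$, and $E$ is trivial if we forget the symmetry. In particular $M_q$ is finitely covered by $T^2\times S^3$.
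\end{remark}

\section{Rotations of order three and Ricci curvature}\label{sec:rotations}

Curvature enters the proofs only through the following consequence of the splitting theorem.

\begin{lemma}\label{lem:splitting}
Let $M$ be a closed connected manifold whose universal cover is homotopy equivalent to $S^k$, $k\geq2$. Assume that a closed manifold homotopy equivalent to $M$ has nonnegative Ricci curvature. Then $\pi_1(M)$ acts by isometries on a closed Riemannian $k$-manifold $N$ in such a way that:
\begin{enumerate}[(i)]
\item There is an equivariant map from the universal cover of $M$ to $N$ which is a homotopy equivalence.
\item Nontrivial elements of finite order have no fixed points on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{CG}, the universal cover of a closed manifold of nonnegative Ricci curvature is a Riemannian product $N\times\R^d$ with $N$ compact, and its isometry group is $\Isom(N)\times\Isom(\R^d)$. We lift the homotopy equivalence to the universal covers and project to $N$. This proves (i). The closed manifold $N$ is homotopy equivalent to $S^k$, so it has dimension $k$. An element of finite order fixes a point of $\R^d$. If it also fixes a point of $N$, then it is a deck transformation with a fixed point, and hence trivial.
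\end{proof}

We next recall the classical homotopy invariant of a lens space. Let $S$ be a manifold homotopy equivalent to $S^3$, with a chosen generator of $H_3(S;\Z)$. Let $g$ be a homeomorphism of $S$ with $g^3=1$. We let $\zeta$ act on the unit sphere $S^3\subset\C^2$ by scalar multiplication and choose an invariant triangulation. Because this action is free and $S$ is $2$-connected, there are maps $\phi:S^3\to S$ with $\phi(\zeta v)=g\phi(v)$, and any two are equivariantly homotopic on the $2$-skeleton. The $3$-cells come in orbits of three, and $g$ acts trivially on $H_3(S;\Z)$. Hence the degrees of two such maps differ by a multiple of three, and
\[\varepsilon(g)=\deg\phi\bmod3\ \in\F_3\]
is well defined.

The invariant $\varepsilon$ is preserved by equivariant maps of degree one. In particular it does not change if $g$ is conjugated by a homeomorphism of degree one. If $S=S^3$ and $g=\operatorname{diag}(\zeta^k,\zeta^l)$ with $k,l\in\{1,2\}$, we may take for $\phi$ the normalization of $(v_1,v_2)\mapsto(v_1^k,v_2^l)$. Thus $\varepsilon(g)=kl$.

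We choose the generator of $H_3(\widetilde M;\Z)$ given by the complex orientation of the fibers of $E$. It is invariant under $\Delta$, and (\ref{eq:weights}) gives
\begin{equation}\label{eq:signs}
\varepsilon(\gamma_0)=-1,\qquad\varepsilon(\gamma_1)=\varepsilon(\gamma_2)=1.
\end{equation}

We shall see that these values cannot occur for an isometric action on a closed manifold. The tool is Borel's formula \cite[Chapter XIII]{Bo}. Let $V=(\Z/p)^2$ act smoothly on a closed manifold $N$ with the mod $p$ homology of a sphere of the same dimension. The fixed point set of each subgroup $K$ is a mod $p$ homology sphere of some dimension $n(K)$, where the empty set has dimension $-1$. The formula states that
\begin{equation}\label{eq:Borel}
\dim N-n(V)=\sum_{|K|=p}\big(n(K)-n(V)\big).
\end{equation}

\begin{proposition}\label{pro:conjugate}
Let $N$ be a closed Riemannian manifold homotopy equivalent to $S^3$, and let $\rho:\Delta\to\Isom(N)$ be an orientation preserving action. Assume that no element of $\Lambda\gamma$ has a fixed point on $N$. Then any two elements of $\rho(\Lambda\gamma)$ are conjugate by an orientation preserving isometry.
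\end{proposition}
\begin{proof}
Let $A$ be the closure of $\rho(\Lambda)$ in $\Isom(N)$. It is a compact abelian Lie group of orientation preserving isometries. Conjugation by $g=\rho(\gamma)$ defines an automorphism $\theta$ of $A$. We write endomorphisms of $A$ additively. By (\ref{eq:order-three}) and continuity, $1+\theta+\theta^2=0$. For $c,c'\in A$ we have
\begin{equation}\label{eq:conjugation}
c\,(c'g)\,c^{-1}=\big((1-\theta)(c)\big)\,c'g.
\end{equation}
It is therefore enough to prove that $1-\theta$ is surjective.

We first show that no element of $Ag$ has a fixed point. Since $(1-\theta)(2+\theta)=3$, the image of $1-\theta$ contains the identity component of $A$, which is a torus. Thus this image is an open subgroup, and each of its cosets meets the dense subgroup $\rho(\Lambda)$. By (\ref{eq:conjugation}), every element of $Ag$ is conjugate to an element of $\rho(\Lambda\gamma)$, and the claim follows.

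Suppose now that $c\neq1$ lies in the kernel of $1-\theta$. Then $c$ commutes with $g$, and $c^3=(1+\theta+\theta^2)(c)=1$. The elements $g$, $cg$ and $c^2g$ have no fixed points. In particular $g\notin\langle c\rangle$, so $V=\langle c,g\rangle$ is isomorphic to $(\Z/3)^2$. Its subgroups of order three are generated by $g$, $cg$, $c^2g$ and $c$. The first three have empty fixed point set, and so does $V$. Formula (\ref{eq:Borel}) becomes
\[3+1=n(\langle c\rangle)+1.\]
Hence $c$ fixes all of $N$, which contradicts $c\neq1$.

We conclude that $1-\theta$ is injective. Its image is a closed subgroup of $A$ with the same dimension and the same number of components as $A$. Therefore, it is equal to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $M=M_q\times(S^1)^{n-5}$, with $q$ prime to $3$. The pullback of $E$ to $T\times(S^1)^{n-5}$ is polynomial, and $M$ is the quotient of its unit sphere bundle by a free action of a finite group of polynomial symmetries. By Theorem \ref{thm:canonical}, $M$ has a good complexification.

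Suppose that a closed manifold homotopy equivalent to $M$ has nonnegative Ricci curvature. The universal cover of $M$ is $\widetilde M\times\R^{n-5}$. We apply Lemma \ref{lem:splitting} and restrict to $\Delta\subset\pi_1(M)$ and to $\widetilde M\times\{0\}$. This gives an isometric action $\rho$ of $\Delta$ on a closed $3$-manifold $N$, and an equivariant map $\widetilde M\to N$ which is a homotopy equivalence. We orient $N$ so that this map has degree one. Then $\rho$ preserves the orientation, and (\ref{eq:signs}) implies
\[\varepsilon(\rho(\gamma_0))=-1,\qquad\varepsilon(\rho(\gamma_1))=1.\]
The elements of $\Lambda\gamma$ have order three, so they have no fixed points on $N$. By Proposition \ref{pro:conjugate}, the isometries $\rho(\gamma_0)$ and $\rho(\gamma_1)$ are conjugate by a map of degree one. This is a contradiction.

Finally, $\Delta$ has trivial center. By (\ref{eq:fundamental-group}), the torsion subgroup of the center of $\pi_1(M)$ has order $q$. Different values of $q$ therefore give different homotopy types.
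\end{proof}

\section{Bundles of adjoint orbits over flat manifolds}\label{sec:flat}

To remove the torsion we let the symmetry act freely on an additional flat factor. It no longer has to act freely on the fibers, so we may replace $S^3$ by an adjoint orbit of $\su(2)$.

Let $\su(E)\subset T\times\mathfrak{u}(4)$ be the bundle of traceless skew-Hermitian endomorphisms of the bundle (\ref{eq:bundle}). It has rank three and is oriented by the Lie bracket. The orthogonal projection onto it is
\[X\mapsto\Pi X\Pi-\tfrac12\operatorname{tr}(\Pi X)\,\Pi.\]
Hence it is polynomial, and (\ref{eq:lift}) induces the polynomial symmetry $\gamma(z,X)=(\gamma z,DXD^{-1})$. By (\ref{eq:weights}), this symmetry acts on the fiber over $p_0$ as a rotation of order three, and on the fibers over $p_1$ and $p_2$ as the identity.

In this section all characteristic classes are reduced modulo $3$. We denote by $\cL_\varphi$ the flat complex line bundle defined by a unitary character $\varphi$ of a fundamental group. Let $F$ be a closed connected flat manifold whose holonomy group is a $3$-group, and let $\nu:\pi_1(F)\to\{1,\zeta,\zeta^2\}$ be a character such that
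\begin{equation}\label{eq:square}
u=c_1(\cL_\nu)\qquad\text{satisfies}\qquad u^2\neq0\in H^4(F;\F_3).
\end{equation}

\begin{example}\label{ex:flat}
Such a pair exists in every dimension at least six. Let $F'$ be the mapping torus of $\gamma:T\to T$. It is a flat $3$-manifold with holonomy $\Z/3$, and
\[H_1(F';\Z)=\Z\oplus\Lambda/(1-\gamma)\Lambda\cong\Z\oplus\Z/3.\]
Let $\nu'$ be a character which is trivial on the first summand and faithful on the second. The integral Chern class of $\cL_{\nu'}$ generates the torsion subgroup $\mathrm{Ext}(\Z/3,\Z)$ of $H^2(F';\Z)$. This subgroup is a direct summand, so the reduction $u'$ of the class modulo $3$ is not zero. On $F=F'\times F'\times(S^1)^k$ we take for $\nu$ the product of the two copies of $\nu'$. Then $u=u'_1+u'_2$, and by the K\"unneth formula $u^2=2u'_1u'_2\neq0$.
\end{example}

We let $g\in\pi_1(F)$ act on $T$ and on $\su(E)$ as $\gamma^e$, where $\nu(g)=\zeta^e$. If $\widetilde F$ is the universal cover of $F$, we obtain an oriented Euclidean vector bundle of rank three
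\[W=(\su(E)\times\widetilde F)/\pi_1(F)\ \longrightarrow\ B=(T\times\widetilde F)/\pi_1(F).\]
The base is a closed flat manifold. Its fundamental group is $\Lambda\rtimes\pi_1(F)$, and its holonomy group is a $3$-group. The fixed points $p_j$ define three sections $\tau_j:F\to B$. The bundle $\tau_0^*W$ is the sum of a trivial line and the real bundle underlying $\cL_\nu$, whereas $\tau_1^*W$ and $\tau_2^*W$ are trivial. Writing $\mathrm{p}_1$ for the first Pontryagin class, we get
\begin{equation}\label{eq:sum-W}
\sum_{j=0}^2\tau_j^*\mathrm{p}_1(W)=u^2.
\end{equation}

\begin{proposition}\label{pro:flat}
Let $W'\to B$ be the flat bundle defined by a homomorphism $\rho:\pi_1(B)\to\SO(3)$. Then
\[\sum_{j=0}^2\tau_j^*\mathrm{p}_1(W')\in\{0,-u^2\}.\]
\end{proposition}
\begin{proof}
We first show that $\mathrm{p}_1(W')=c_1(\cL_\varphi)^2$ for some unitary character $\varphi$ of $\pi_1(B)$. Let $G$ be the closure of the image of $\rho$. The closure of the image of the translation subgroup is an abelian normal subgroup of $G$ whose index is a power of $3$. By the classification of closed subgroups of $\SO(3)$, the group $G$ is contained in a circle, or is a tetrahedral group $A_4$, or is generated by involutions. In the last case it has no nontrivial quotient of odd order. Then it is abelian, and hence contained in a Klein four-group. Thus, up to conjugation, $G$ lies in $\SO(2)$ or in $A_4$.

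If $G\subset\SO(2)$, then $W'$ is the sum of a trivial line and a flat complex line bundle, and the claim follows. If $G\subset A_4$, we use a nontrivial character of $A_4$. The square of its Chern class and the Pontryagin class of the standard representation agree on a Sylow $3$-subgroup. Restriction to this subgroup is injective on $H^4(A_4;\F_3)$, so the claim follows again.

We now compare the restrictions of $\varphi$ to the three sections. The restriction of $\varphi$ to $\Lambda$ is $\gamma$-invariant, because $\nu$ is nontrivial. Let $\ell=(1-\gamma)x_1\in\Lambda$. By (\ref{eq:order-three}) we have $\varphi(\ell)^3=1$, and we write $\varphi(\ell)=\zeta^m$. If $\nu(g)=\zeta^e$ with $e\in\{0,1,2\}$, then $(\tau_j)_*g$ is the lift of $g$ to $\Lambda\rtimes\pi_1(F)$ which fixes $x_j$:
\[(\tau_j)_*g=\big((1-\gamma^e)x_j,\,g\big),\qquad(1-\gamma^e)x_j=j\sum_{k=0}^{e-1}\gamma^k\ell.\]
Therefore $\varphi\circ(\tau_j)_*=(\varphi\circ(\tau_0)_*)\,\nu^{jm}$. If $y=\tau_0^*c_1(\cL_\varphi)$, then modulo $3$ we obtain
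\[\sum_{j=0}^2\tau_j^*\mathrm{p}_1(W')=\sum_{j=0}^2(y+jmu)^2=3y^2+6myu+5m^2u^2=-m^2u^2.\]
The only squares in $\F_3$ are $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion-free}]
We take $F$ of dimension $n-4$ as in Example \ref{ex:flat}, and we let $M$ be the unit sphere bundle of $W$. It is a closed $n$-manifold, and $\pi_1(M)=\pi_1(B)$ is torsion-free.

The translations in the kernel of $\nu$ form a normal subgroup of finite index of $\pi_1(F)$. Let $T'$ be the corresponding torus covering $F$, and let $\Gamma$ be the finite quotient group. It acts freely on $T'$ by affine maps, and $\nu$ factors through it. The manifold $M$ is the quotient by $\Gamma$ of the unit sphere bundle of the polynomial bundle $\su(E)\times T'\to T\times T'$. By Theorem \ref{thm:canonical}, $M$ has a good complexification.

Suppose that a closed manifold homotopy equivalent to $M$ has nonnegative Ricci curvature. By Lemma \ref{lem:splitting}, the group $\pi_1(B)$ acts by isometries on a Riemannian $2$-sphere $N$. The action preserves the orientation because $W$ is oriented. By uniformization, the orientation preserving isometries of $N$ form a compact subgroup of $\mathrm{PSL}(2,\C)$, which can be conjugated into $\SO(3)$. Hence we may assume that $N$ is the round sphere and that the action is given by a homomorphism $\rho:\pi_1(B)\to\SO(3)$. Let $W'$ be the associated flat bundle.

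The equivariant map in Lemma \ref{lem:splitting}, together with the projection to the universal cover of $B$, descends to a map of sphere bundles $M\to S(W')$ over $B$. This map is a homotopy equivalence on each fiber. Thus it induces a map of Thom spaces which preserves the Thom class up to sign. By Wu's theorem \cite[Theorem 19.7]{MS}, the mod $3$ Thom class $t$ of an oriented vector bundle satisfies $\mathcal{P}^1t=\mathrm{p}_1\cup t$, where $\mathcal{P}^1$ is the first Steenrod power. It follows that $\mathrm{p}_1(W)=\mathrm{p}_1(W')$ in $H^4(B;\F_3)$. By (\ref{eq:sum-W}) and Proposition \ref{pro:flat} we get $u^2=0$ or $u^2=-u^2$. Both contradict (\ref{eq:square}).
\end{proof}

\end{document}
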